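\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Surgery and covering spaces of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $4$-dimensional disk embedding, surgery and s-cobordism problems can be solved, with bounded control, in every cover with amenable fundamental group, provided the fundamental group of the base is exact. This includes the universal cover when the group is linear, hyperbolic or a mapping class group. Granting the recently announced obstruction for free groups, amenability is also necessary for the $\pi_1$-null disk lemma in covers over linear and hyperbolic groups.
\end{abstract}

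\maketitle

\section{Introduction}

Topological surgery and the s-cobordism theorem in dimension $4$ rest on the disk embedding theorem, whose validity depends on the fundamental group. Freedman proved it in the simply-connected case \cite{F82}. It was extended to groups of subexponential growth in \cite{FT,KQ}, and recently to all amenable groups by Krushkal \cite{K26}. Preprints of OpenAI \cite{O1,O2,O3} announce that it fails for free groups, as Freedman conjectured \cite{F83}, and that surgery fails as well.

Krushkal showed in \cite{K05} that the canonical surgery problems, and the canonical disk embedding problems given by capped gropes, have non-equivariant solutions in a double cover. That cover is adapted to the double points of one particular problem. When a canonical problem sits inside a $4$-manifold $M$, its double cover need not be induced by a cover of $M$. This leaves a general question: which covers of $M$ solve all problems lifted from $M$?

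We answer this for a large class of groups. Recall that a group is \emph{exact} if it has Yu's property A \cite{Yu,Oz}; the definition is given in section \ref{gropes}. Amenable groups, hyperbolic groups, linear groups, mapping class groups and groups of finite asymptotic dimension are exact. The class is closed under subgroups, extensions and amalgamated products. See \cite[Chapter 5]{BO} and \cite{GHW,Kida}.

For a subgroup $H$ of $\pi=\pi_1M$, let $M_H$ be the corresponding cover, with a path metric lifted from the compact manifold $M$. A family of surfaces or homotopies in $M_H$ is \emph{bounded} if the diameters of its members have a common bound. Our families are indexed by the lifts of finitely many objects in $M$, so bounded families are locally finite.

\begin{thm}\label{main}
Let $M$ be a compact connected $4$-manifold with exact fundamental group $\pi$, and let $H\le\pi$ be amenable. Let $f_i$ be finitely many properly immersed disks with disjoint embedded boundaries, and let $g_i$ be framed immersed spheres with
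\[
\lambda(f_i,g_j)=\delta_{ij},\qquad \lambda(g_i,g_j)=0,\qquad \mu(g_i)=0
\]
over $\mathbb Z\pi$. Then the lifts of the circles $\partial f_i$ to $M_H$ bound a bounded family of disjoint locally flat disks, with the boundary framings given by the $f_i$. These disks have a bounded family of geometrically transverse spheres.
\end{thm}

\begin{corollary}\label{classification}
Let $\pi$ be exact and $H\le \pi$ amenable.
\begin{enumerate}
\item Let $W$ be a compact $5$-dimensional s-cobordism between $4$-manifolds $M$ and $M'$, a product over the boundary, with fundamental group $\pi$. Then $W_H\cong M_H\times[0,1]$ relative to $M_H$, and the product lines form a bounded family. In particular $M_H$ and $M'_H$ are homeomorphic.
\item Let $M\to X$ be a degree one normal map to a finite $4$-dimensional Poincar\'e pair with $\pi_1X=\pi$. Suppose it is a homeomorphism on the boundary and has vanishing surgery obstruction. Then $M_H\to X_H$ is normally bordant, relative to the boundary, to a bounded homotopy equivalence.
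\end{enumerate}
\end{corollary}

The case $H=\pi$ is Krushkal's theorem on amenable groups. For $H=1$ the corollary concerns universal covers, and makes no assumption on dimension, on boundaries at infinity, or on the fundamental group at infinity.

The hypothesis on $H$ is best discussed in terms of capped gropes, which are used to define good groups \cite[Definition 3.2]{PRT}. Call a pair $H\le\pi$ \emph{good} if the following holds for every capped grope $G^c$ of height $2$ and every homomorphism $\rho\colon\pi_1G^c\to\pi$. In the cover of $G^c$ with fiber $H\backslash\pi$, the lifts of the framed attaching curve bound a bounded family of pairwise disjoint framed immersed disks, whose double point loops project into $\ker\rho$.

\begin{thm}\label{pairs}
If $\pi$ is exact and $H$ is amenable, then the pair $H\le\pi$ is good. If any pair $H\le \pi$ is good, then $H$ is a good group.
\end{thm}

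The second statement is immediate. If $\rho$ takes values in $H$, then the trivial coset gives a component of the cover which projects homeomorphically to $G^c$. The disk in that component is the one required for $H$ to be good. (By height raising, height $2$ may replace the usual height $1.5$.)

A subgroup of a linear or hyperbolic group is either amenable or contains a non-abelian free group. According to \cite{O1}, a group of the second kind is not good. This gives the following answer to our question. It is the only statement in the paper that depends on \cite{O1}.

\begin{corollary}
Assume the result of \cite{O1}, and let $\pi$ be linear or hyperbolic. Then the pair $H\le\pi$ is good if and only if $H$ is amenable.
\end{corollary}

The proof builds on earlier work in three ways. The idea of using different caps in different sheets of a cover comes from \cite{K05}. Splitting gropes and moving intersections from cap to cap come from \cite{K00,KQ}. The longest path argument in section \ref{gropes} is that of \cite[Proposition 2.2]{K26}. An older way to localize intersections uses a finite open cover of a control space \cite[2.10.2]{FQ}; it is applied in \cite{O3} to the directions in a CAT(0) space. That method needs a bound on the number of sets, and exactness is not a condition of this kind.

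There are two new ingredients. We replace the F\o lner set of \cite{K26} by a family of measures that varies from sheet to sheet. We then show that the resulting non-periodic configuration contains a \emph{covering space} of a compact solvable problem, so that no infinite version of Freedman's construction is needed. We also give a short proof of the splitting step which does not require the elimination of collisions in \cite{KQ}.

The limits of the result should be stated. For non-amenable $\pi$ the covers in question are infinite, so we solve no new compact problem. We do not settle the $A,B$-slice problem discussed in \cite{K05}, and we do not know whether exactness is necessary.

Theorem \ref{pairs} is proved in section \ref{gropes}. Theorem \ref{main} and corollary \ref{classification} are proved in section \ref{disks}.

\section{Covers of capped gropes}\label{gropes}

Our gropes are finite unions of framed disk-like capped gropes \cite[Chapter 2]{FQ}. Unless stated otherwise their bodies are embedded, and the only double points are between caps. The bottom stage of a body is its \emph{base}. A \emph{branch} consists of a punctured torus neighborhood of a dual pair of curves in a base, together with everything attached along these curves. It is \emph{dyadic} if all of its surfaces have genus one. A dyadic branch of height $2$ has four caps.

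A branch can be \emph{surgered along} any one of its caps $c$. One surgers the surface below $c$ along $c$, then the base along the resulting disk, and discards the other caps. This replaces the punctured torus by a framed disk made of pieces of the body and parallel copies of $c$.

Suppose the grope lies in a connected $4$-manifold $Q$, and fix a homomorphism $\rho\colon\pi_1Q\to\pi$. Join each body to the base point by a path. Loops in a body are null-homotopic, so an ordered intersection point from a sheet $c$ to a sheet $c'$ has a well-defined \emph{label} $s\in\pi$. Let $Q_H$ be the cover with fiber $Y=H\backslash\pi$. The lifts of a body, with its caps, are indexed by $y\in Y$. Over a point with label $s$, the lift $c_y$ meets the lift $c'_{ys}$.

\begin{proposition}\label{selection}
Let $\pi$ be exact and $H$ amenable. Consider a capped grope of height $2$ in $Q$, with bodies $U_1,\dots,U_k$. Any neighborhood of it contains an immersed capped grope of height $2$, with the same framed attaching curves and with dyadic branches, satisfying the following.
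\begin{enumerate}
\item[(a)] Each double point is either between caps, or is a self-intersection of one of the bases $P_1,\dots,P_k$ with label $1$.
\item[(b)] In $Q_H$ one can choose a cap in every lift of every branch, so that the chosen caps are embedded and pairwise disjoint.
\end{enumerate}
\end{proposition}

The proof has three steps: a construction of measures, a modification of the grope in $Q$, and a choice of caps in $Q_H$.

\begin{defi}
A group $\pi$ is \emph{exact} if for every finite $S\subset\pi$ and $\epsilon>0$ there are a finite set $A\subset\pi$ and probability measures $\eta_x$, $x\in\pi$, supported in $A$, such that
\[
\sum_{g\in\pi}|\eta_{xs}(gs)-\eta_x(g)|\le\epsilon\qquad(x\in\pi,\ s\in S).
\]
\end{defi}

The usual form of property A is recovered by setting $\xi_x(xg^{-1})=\eta_x(g)$. Then $\xi_x$ is supported at a bounded distance from $x$, and $\|\xi_{xs}-\xi_x\|_1\le\epsilon$. The next lemma is a standard averaging argument; compare \cite{Nowak} for normal subgroups.

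\begin{lemma}\label{measures}
Let $\pi$ be exact, $H$ amenable and $S\subset\pi$ finite. There are a finite set $A\subset \pi$ and probability measures $\nu_y$, $y\in Y$, supported in $A$, such that
\begin{equation}\label{overlap}
\sum_{g\in\pi}\min\bigl(\nu_y(g),\nu_{ys}(gs)\bigr)\ge\tfrac34\qquad(y\in Y,\ s\in S).
\end{equation}
\end{lemma}

\begin{proof}
Take $A$ and $\eta_x$ for $\epsilon=1/2$. Define $\nu_{Hx}(g)$ to be the value of a right-invariant mean on the function $h\mapsto\eta_{hx}(g)$, $h\in H$. By invariance this depends only on the coset $Hx$. All sums below are finite, so they commute with the mean. Hence $\nu_{Hx}$ is a probability measure on $A$, and $\sum_g|\nu_{ys}(gs)-\nu_y(g)|\le1/2$. Now use $\min(a,b)=(a+b-|a-b|)/2$.
\end{proof}

Recall the \emph{splitting} operation \cite{K00,KQ}. A cap or an upper surface is divided in two along an arc, a tube is added to the surface below it, and the dual subgrope is replaced by two parallel copies. A finite sequence of splittings makes all branches dyadic. Do this first, and call the result the \emph{initial grope}. Let $S$ be its set of labels, take $A$ and $\nu_y$ from lemma \ref{measures}, and set $N=k|A|$.

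Given a cap $c$ of a dyadic branch $B$, and a partition of the intersection points on $c$ into two non-empty sets, we can split $c$ accordingly and continue down to the base. This replaces $B$ by two dyadic branches. Each contains one of the two parts of $c$, and parallel copies of the other three caps. From now on a splitting means this operation. There is a projection from the new grope to the old one with these properties:
\begin{itemize}
\item it takes the four caps of a branch bijectively to the four caps of a branch;
\item it takes ordered intersection points to ordered intersection points, preserving labels;
\item a new cap has intersection points if and only if its image does.
\end{itemize}

Call the ordered intersection points of the initial grope \emph{letters}. Reversing the order gives an involution $e\mapsto\bar e$ without fixed points. After any splittings, each ordered intersection point $x$ projects to a letter $e(x)$.

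Following \cite{K26}, call a sequence $x_1,\dots,x_n$ of ordered intersection points an \emph{admissible path} if $x_{a+1}$ starts on the branch where $x_a$ ends, but on a different cap. Its \emph{word} is $e_1\cdots e_n$, where $e_a=e(x_a)$. Different caps of a branch project to different caps, so
\begin{equation}\label{reduced}
e_{a+1}\ne\bar e_a .
\end{equation}
The word is \emph{null} if the product of its labels is $1$, and its first and last caps belong to the same body $U_l$. Let $\mathcal W_n(x)$ be the set of words of admissible paths of lengths $1,\dots,n$ that begin with $x$.

\begin{lemma}\label{uniform}
After finitely many splittings, $\mathcal W_N(x)$ depends only on the cap on which $x$ starts.
\end{lemma}

\begin{proof}
We use induction, starting with $\mathcal W_0=\emptyset$. Suppose the statement holds for $\mathcal W_{n-1}$, and hence for all shorter lengths. For $j<n$ write $\mathcal W_j(d)$ for the common value on a cap $d$, taking it to be empty if $d$ has no intersection points. For $j\le n$,
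\[
\mathcal W_j(x)=\{e(x)\}\ \cup\ e(x)\cdot\bigcup_d \mathcal W_{j-1}(d),
\]
where $d$ runs over the other three caps of the branch on which $x$ ends. By induction on $j$, this formula and the properties of the projection show the following. After any further splitting, each intersection point has the same set $\mathcal W_j$ as its image, for all $j\le n$.

If $\mathcal W_n$ takes more than one value on some cap, split that cap so as to separate one value from the others. Define the complexity of a branch to be the sum, over its caps, of the number of values taken on the cap. The splitting replaces one branch by two of smaller complexity, and does not increase the complexity of any other branch. So the process terminates.
\end{proof}

Fix the grope given by lemma \ref{uniform}, and write $\mathcal W(c)$ for the value of $\mathcal W_N$ on a cap $c$. Below, $\mathcal W$ always refers to this grope, even after some branches have been removed. All intersection points starting on a given cap have the same letter, which we call the letter of the cap. Since $e\ne \bar e$,
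\begin{equation}\label{sameletter}
\text{caps with the same letter are embedded and disjoint from each other.}
\end{equation}

\begin{lemma}\label{removal}
Suppose some branches have been removed, and the resulting immersed grope satisfies \textup{(a)}. Let $B$ be a remaining branch, with a cap $c$ such that $\mathcal W(c)$ contains a null word. Then $B$ can be removed by modifying its base, keeping the other branches, the framed boundary and property \textup{(a)}.
\end{lemma}

\begin{proof}
Let $e_1\cdots e_n$ be the null word. Surger $B$ along $c$, and denote the resulting base by $P$. By \eqref{sameletter} this creates no double points of $P$, but $P$ now meets some of the remaining caps. We modify $P$ inductively, without creating new intersections with the bodies, to achieve the following for $a=1,\dots,n$.
\begin{itemize}
\item[$(*_a)$] Each intersection of $P$ with a remaining cap is parallel to an ordered intersection point $x$ with $e_a\cdots e_n\in\mathcal W_N(x)$. Its label, from $P$ to the cap, is the product of the labels of $e_1,\dots,e_a$.
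\end{itemize}
Condition $(*_1)$ holds already. Assume $(*_a)$ with $a<n$, and consider a point where $P$ meets a cap $d$ of a remaining branch $B'$. By $(*_a)$ the letter of $d$ is $\bar e_a$, and $B'$ has a cap $d'\ne d$ with $e_{a+1}\cdots e_n\in\mathcal W(d')$.

Let $F$ be the surface of $B'$ at which the routes to $d$ and $d'$ separate. Let $\alpha,\beta$ be the dual curves on $F$ leading to $d,d'$ respectively, and let $\Sigma$ be the surface or cap attached along $\alpha$. There is a standard framed sphere transverse to $\Sigma$ \cite[Chapter 2]{FQ}. To form it, take the normal circle bundle of $F$ over $\beta$, and surger this torus along a parallel of the disk obtained from $d'$. That disk is $d'$ itself, or the surface attached along $\beta$ surgered along $d'$. Apart from one point of $\Sigma$, the sphere meets the grope only in parallels of the intersection points on $d'$.

Push the point of $P\cap d$ down to $\Sigma$, and remove the resulting points by tubing $P$ into parallel copies of this sphere. Do this for all intersections of $P$ with caps. Work in a neighborhood of the remaining branches so thin that, before this step, the base surfaces enter it only along their own punctured tori and through the intersection points in $(*_a)$.

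All the caps $d'$ used in this step have letter $e_{a+1}$. By \eqref{sameletter} their copies are disjoint from each other. They are also disjoint from the old part of $P$, because $P$ met only caps with letter $\bar e_a$, and $e_{a+1}\neq \bar e_a$ by \eqref{reduced}. Thus no double points of the bases are created. The new intersections of $P$ with caps are parallel to points starting on the caps $d'$. The tubes run along the branches, so each new label is the old one multiplied on the right by the label of $e_{a+1}$. This proves $(*_{a+1})$.

The word is null, so by $(*_n)$ the surface $P$ now meets only caps of its own body, and does so with label $1$. Push these points down to $P$. They become self-intersections of $P$ with label $1$. All the moves preserve the framing.
\end{proof}

\noindent{\bf Proof of proposition \ref{selection}.}
Use lemma \ref{removal} to remove, one at a time, all branches having a cap $c$ with a null word in $\mathcal W(c)$. The result satisfies (a). Its labels lie in $S$, and it has no admissible path of length at most $N$ with a null word.

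Form a finite graph $\Gamma$ as follows. The vertices are the pairs $(B,g)$, where $B$ is a remaining branch and $g\in A$. An intersection point from a cap $c$ of $B$ to a cap $c'$ of $B'$, with label $s$, gives an edge from $(B,g)$ to $(B',gs)$ whenever $g,gs\in A$. The two ends of the edge are marked by $c$ and $c'$. Admissible paths in $\Gamma$ are defined using these marks.

An admissible path of length $N=k|A|$ in $\Gamma$ would visit two vertices with the same body and the same element of $A$. The part between them would have a null word. So all admissible paths in $\Gamma$ are shorter than $N$.

For a vertex $v=(B,g)$, let $\ell(v)$ be the greatest length of an admissible path starting at $v$. Let $\delta(v)$ be the cap through which one such longest path leaves $v$. If $v$ is isolated, let $\delta(v)$ be any cap of $B$. We claim that
\begin{equation}\label{distinguished}
\text{every edge has an end $v$ at which its mark is $\delta(v)$.}
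\end{equation}
Indeed, let an edge have ends $v,v'$ with $\ell(v)\ge\ell(v')$. If its mark at $v$ were not $\delta(v)$, we could follow it from $v'$ to $v$ and continue along the longest path from $v$. This would give $\ell(v')>\ell(v)$.

For a cap $c$ of $B$, put $D(c)=\{g\in A:\delta(B,g)=c\}$. The four sets $D(c)$ belonging to $B$ partition $A$. In the lift $B_y$, choose a cap $c_y$ with
\[
\nu_y(D(c))\le\tfrac14 .
\]
Suppose two chosen caps $c_y$ and $c'_{ys}$, possibly equal, meet over a point with label $s$. If $g,gs\in A$, then by \eqref{distinguished} either $g\in D(c)$ or $gs\in D(c')$. Therefore
\[
\sum_g\min\bigl(\nu_y(g),\nu_{ys}(gs)\bigr)\le\nu_y(D(c))+\nu_{ys}(D(c'))\le\tfrac12 .
\]
This contradicts \eqref{overlap}, and proves (b). \qed

\medskip
\noindent{\bf Proof of theorem \ref{pairs}.}
The second statement was proved in the introduction. For the first, apply proposition \ref{selection} in $Q=G^c$, and surger each lifted branch along its chosen cap. The lifted bases become framed immersed disks. Their only double points are the lifts of those in (a). These have label $1$, so each is a self-intersection of a single disk, with double point loop projecting into $\ker\rho$. Each disk lies near one lift of a fixed compact complex, so the family is bounded. \qed

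\section{Disks, surgery and s-cobordisms}\label{disks}

In this section we pass from immersed disks to embedded ones. Our constructions take place near $2$-complexes, so we may delete a point from $M$ and use a smooth structure \cite[8.2]{FQ}. We need two known results. The first is the part of the proof of the disk embedding theorem that holds for all fundamental groups \cite[3.3, 5.1]{FQ}, \cite[Chapters 16--17]{BKKPR}.

\begin{lemma}\label{standard}
Let $f_i,g_i$ be as in theorem \ref{main}. For any $h$, the framed circles $\partial f_i$ bound a capped grope $G^c$ of height $h$ in $M$ such that $\pi_1(M\smallsetminus G^c)\to\pi_1M$ is an isomorphism.
\end{lemma}

We recall how this form of the statement arises. Tube the double points of the $f_i$ into the $g_j$, so that they cancel algebraically, and use Casson's finger moves to make the duals geometric. The double points are then paired by framed Whitney disks in the complement of the $f_i$. Tubing along one arc of each Whitney circle gives disjoint embedded surfaces which still have geometric duals. They are capped by the Whitney disks, and by meridian disks tubed into the duals.

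The exterior of these surfaces has fundamental group $\pi$. In this exterior the caps, with the transverse spheres made from the dual caps, again satisfy the hypotheses of theorem \ref{main}. So the construction can be repeated. At the last stage, finger moves give geometric duals for the caps.

The second result is the disk embedding theorem for capped gropes, in the form given by Cha and Powell. We use it only for cyclic groups.

\begin{thm}[{\cite[Theorem 3.4]{CP}}]\label{cp}
Let $G^c$ be a properly immersed capped grope of height at least $1.5$ in a $4$-manifold $T$, with first stage $G_1$ and regular neighborhood $\nu G^c$. Suppose that for every base point the image of
\[
\pi_1(\nu G^c\smallsetminus G_1)\longrightarrow\pi_1(T\smallsetminus G_1)
\]
is a good group. Then the attaching curves bound disjoint locally flat disks in $T$, with the same framings.
\end{thm}

\noindent{\bf Proof of theorem \ref{main}.}
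Take $G^c$ from lemma \ref{standard}, with $h=4$. Let $G_0$ be the union of its first two stages. The rest of $G^c$ is a capped grope of height $2$ attached to $G_0$. Apply proposition \ref{selection} to it, with $\rho$ induced by the inclusion into $M$. Let $K\subset\nu G^c$ be the union of $G_0$ and the modified upper grope. Denote the upper bases by $P_l$, and the closed complement of $\nu K$ by $E$.

The map $\pi_1E\to\pi$ is an isomorphism. Indeed, it is onto, and its kernel is normally generated by the meridians of the surfaces and caps of $K$. The meridian of a surface or cap above the first stage is a commutator involving a meridian of the surface below it. This is seen on the normal torus over the dual curve. A meridian of the first stage can be moved close to $\partial M$, and is null-homotopic outside $\nu G^c$ by lemma \ref{standard}.

Let $P_l^\circ$ be the planar surface obtained from $P_l$ by deleting the punctured tori of its branches. We take these punctured tori thin enough to miss the double points. Write
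\[
\nu K=Z_0\cup\mathcal B .
\]
Here $Z_0$ is a thickening of $G_0\cup\bigcup_l P_l^\circ$, and $\mathcal B$ is a thickening of the union of the branches. They meet in solid tori around the boundary circles $\gamma_B$ of the branches $B$.

For each double point $r$ of a surface $P_l$, choose a loop in $P_l^\circ$ that changes sheets at $r$ and nowhere else. Push it into $\partial Z_0\cap \partial E$. By (a) it is null-homotopic in $M$, so it bounds an immersed disk $D_r$ in $E$. Let $D=\bigcup_r D_r$.

We may assume that $\pi_1(E\smallsetminus D)\to\pi_1E$ is an isomorphism. To see this, let $R$ be its kernel, which is normally generated by meridians of the $D_r$. The Clifford torus at $r$, pushed slightly into $E$, meets $D$ in a single point of $D_r$. So the meridian of $D_r$ is a commutator of two meridians of $P_l$, and both of these lie in $R$. Hence $R$ is perfect. A finger move on $D$ adds the relation that two given conjugates of meridians commute. Finitely many such moves therefore kill $R$.

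Set $Z=Z_0\cup\nu D$. Define an abstract compact $4$-manifold
\[
T=Z\cup(\text{$2$-handles along the circles }\gamma_B),
\]
using the framings given by the branches. The surfaces $P_l^\circ$, together with the cores of the handles, are framed immersed disks in $T$. They serve as caps for $G_0$, giving a capped grope of height $2$ in $T$.

The caps of this grope have only self-intersections, so its components are disjoint. For each component, the group $\pi_1(\nu G^c\smallsetminus G_1)$ in theorem \ref{cp} is generated by a meridian of the first stage and by double point loops. The disks $D_r$ kill the latter in $T\smallsetminus G_1$, so the image is cyclic. By theorem \ref{cp}, the framed circles $\partial f_i$ bound disjoint locally flat disks $\Delta_i$ in $T$.

Now let $p\colon M_H\to M$ be the covering map. Surger each lifted branch along the cap chosen in proposition \ref{selection}(b). This gives disjoint framed embedded disks in $p^{-1}(\mathcal B)$, bounded by all the lifts of all the circles $\gamma_B$. Their neighborhoods are $2$-handles attached to $p^{-1}(Z)$. Put
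\[
\widehat T=p^{-1}(Z)\cup(\text{these $2$-handles})\ \subset\ M_H .
\]
The position of a handle in $M_H$ depends on the choice of a cap, but its attaching map does not. The attaching map is a lift of an attaching map in $T$. Therefore the covering $p^{-1}(Z)\to Z$ extends to a covering map $\widehat T\to T$.

The lifts of the disks $\Delta_i$ to $\widehat T$ are disjoint, locally flat, and have the required framed boundaries. To see that they are bounded, cover $T$ by finitely many evenly covered open sets whose lifts have bounded diameter in $M_H$. This is possible because each handle of $\widehat T$ lies near a single lifted branch. By compactness, there is a uniform bound on the number of lifts of these sets needed to cover a lift of $\Delta_i$.

Finally, we may assume that the $\Delta_i$ are products in a collar of $\partial M$. In this collar take a meridian disk of $\Delta_i$ with boundary in $E\smallsetminus \nu D$. Its boundary is null-homotopic in $E\smallsetminus\nu D$, so it extends to an immersed sphere in $M$. The embedded disks in $M_H$ lie in $p^{-1}(Z\cup\mathcal B)$. Hence the lifts of these spheres form a bounded family of geometrically transverse spheres. \qed

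\medskip
\noindent{\bf Proof of corollary \ref{classification}.}
(1) The usual proof of the s-cobordism theorem \cite[7.1]{FQ}, \cite[Chapter 20]{BKKPR} reaches the following point with no assumption on $\pi$. The cobordism has only $2$- and $3$-handles. In the middle level, the belt spheres and the attaching spheres are algebraically dual, and the exterior of their union has fundamental group $\pi$. Their excess intersection points are paired by framed immersed Whitney disks in this exterior. These disks, with spheres obtained from Clifford tori, satisfy the hypotheses of theorem \ref{main}.

The theorem gives a bounded family of disjoint framed Whitney disks for all lifts of the excess pairs. The family is locally finite, so we can perform all the Whitney moves simultaneously, by an isotopy with bounded tracks. Each lifted attaching sphere then meets one lifted belt sphere in a single point, and misses the others. The resulting pairs of spheres are disjoint and form a bounded family. Cancelling the corresponding pairs of handles gives the required product structure.

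(2) After preliminary surgeries, $M\to X$ is $2$-connected and its kernel has a hyperbolic basis of framed immersed spheres $a_i,b_i$ with vanishing self-intersection numbers \cite[11.3]{FQ}. Attaching $3$-cells to $M$ along all of these spheres gives a space homotopy equivalent to $X$.

Arrange that the $b_i$ are geometrically dual to the $a_i$. The exterior of the $a_i$ then has fundamental group $\pi$. As in (1), the double points of the $a_i$ are paired by Whitney disks in this exterior which satisfy the hypotheses of theorem \ref{main}. We obtain a bounded family of disjoint Whitney disks $V$ in $M_H$, with transverse spheres.

The lifts of the $b_i$ may meet the disks $V$. We correct this without changing their homotopy classes, as in \cite{PRT}. First, tube copies of the $b_i$ into the transverse spheres. This shows that the meridians of the lifted $a_i$ bound a bounded family of singular disks missing the lifted $a_i$ and all the disks $V$. Next, for each $V$ take the Clifford torus at one of its two double points, and surger it along two copies of one of these singular disks. The result is a sphere transverse to $V$, missing the lifted $a_i$ and the other Whitney disks. It has a bounded null-homotopy, since the torus lies in a ball. Tube the lifts of the $b_i$ into these spheres to remove their intersections with the disks $V$.

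Now perform the Whitney moves. This gives disjoint framed embedded spheres $\hat a$, with geometric duals $\hat b$. They are boundedly homotopic to the lifts of the $a_i$ and $b_i$, and for the $\hat a$ the homotopy is regular. Let $M''$ be the result of surgery on the spheres $\hat a$. The trace $L$ of the surgery is a normal bordism over $X_H$.

Up to bounded homotopy equivalence, $L$ is $M_H$ with $3$-cells attached along the $\hat a$. Viewed from the other end, it is $M''$ with $2$-cells attached along the meridians of the $\hat a$. These meridians bound the punctured spheres $\hat b$ in $M''$. So $L$ is boundedly equivalent to $M''$ with one $2$-sphere wedged on for each $\hat b$, and representing that $\hat b$. Attach $3$-cells to $L$ along the $\hat b$. By the first description the result is boundedly equivalent to $X_H$. By the second, the inclusion of $M''$ into it is a bounded homotopy equivalence. Thus $M''\to X_H$ is a bounded homotopy equivalence. \qed

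\end{document}
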